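# A short proof of the de Vries-type dualities for locally compact Hausdorff spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimov proved that locally compact Hausdorff spaces are dual to complete local contact algebras, with morphisms that need not be Boolean and are not composed as functions. Dimov, Ivanova-Dimova and Tholen showed that this category of algebras is isomorphic to a quotient of a category of Boolean homomorphisms. We give a short, self-contained proof of both results. Both kinds of morphism are governed by the single inclusion $f^{-1}(U)\subseteq\alpha(U)$. This inclusion survives composition and enlargement of $\alpha$, and a maximal enlargement is automatically Boolean.

## 1. The theorem

### Algebras

We use the definitions of [5]. A *contact algebra* is a Boolean algebra, with complement $a^*$, carrying a relation $\ll$ such that:

- $a\ll b$ implies $a\le b$;
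- $a\le b\ll c\le d$ implies $a\ll d$;
- $0\ll0$, and $a\ll b$ implies $b^*\ll a^*$;
- $a\ll c$ and $b\ll c$ imply $a\vee b\ll c$.

The *contact* relation $a\frown b$ means that $a\ll b^*$ fails. It is symmetric.

Given an ideal of *bounded* elements, write $a\prec b$ if $a$ is bounded and $a\ll b$. A *local contact algebra* is a contact algebra with such an ideal, satisfying:

- **(BC1)** If $a\prec c$, then $a\prec b\prec c$ for some $b$.
- **(BC2)** If $a\frown b$, then $a\frown(b\wedge c)$ for some bounded $c$.
- **(BC3)** If $a\ne0$, then $b\prec a$ for some $b\neq0$.

It is *complete* if its Boolean algebra is complete.

Directly from the axioms, each set $\{a:a\prec b\}$ is an ideal, and $a\prec b$, $a'\prec b'$ imply $a\wedge a'\prec b\wedge b'$. Moreover, $\prec$ determines the rest of the structure: $a$ is bounded iff $a\prec1$, and by (BC2), $a\ll b$ iff $a\wedge c\prec b$ for all bounded $c$.

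### Morphisms

For a map $\alpha:A\to B$ between complete local contact algebras, put
$$\alpha^\vee(a)=\bigvee_{b\prec a}\alpha(b).$$
Consider the following conditions.

- **(CLC1)** $\alpha(0)=0$.
- **(CLC2)** $\alpha(a\wedge b)=\alpha(a)\wedge\alpha(b)$.
- **(CLC3)** $a\prec b$ implies $\alpha(a^*)^*\ll\alpha(b)$.
- **(CLC4)** Every bounded element of $B$ lies below $\alpha(a)$ for some bounded $a$.
- **(CLC5)** $\alpha=\alpha^\vee$.

We call a map between Boolean algebras a *meet map* if it satisfies (CLC1) and (CLC2).

Two categories have the complete local contact algebras as objects.

- The morphisms of **CLCA** are the maps satisfying (CLC1)–(CLC5), with composition $\beta\diamond\alpha=(\beta\circ\alpha)^\vee$.
- The morphisms of **DBoo** are the Boolean homomorphisms that preserve $\ll$ and satisfy (CLC4), with ordinary composition. For parallel morphisms, put $\varphi\backsim\psi$ iff $\varphi^\vee=\psi^\vee$.

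### Spaces

The regular open subsets of a space $X$ form a complete Boolean algebra $R(X)$, in which
$$U\wedge V=U\cap V,\qquad U^*=X\setminus\overline U,\qquad \bigvee_i U_i=\operatorname{int}\overline{\bigcup\nolimits_i U_i}.$$
Recall that $\overline{U^*}=X\setminus U$, that $\overline{U\vee V}=\overline U\cup\overline V$, and that $G\mapsto\operatorname{int}\overline G$ preserves finite intersections of open sets.

Let **LKHaus** be the category of locally compact Hausdorff spaces and continuous maps. For such a space $X$, put $U\ll V$ iff $\overline U\subseteq V$, and call $U$ bounded iff $\overline U$ is compact. We use the following standard fact [6, Theorem 3.3.2].

> **(L)** If $K\subseteq G$ with $K$ compact and $G$ open, then $K\subseteq V\subseteq\overline V\subseteq G$ for some bounded $V\in R(X)$.

It gives (BC1)–(BC3), so $R(X)$ is a complete local contact algebra. For continuous $f:X\to Y$, define the meet map
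$$Rf:R(Y)\to R(X),\qquad Rf(U)=\operatorname{int}\overline{f^{-1}(U)}.$$
The isomorphism $U\mapsto\overline U$ onto the regular closed sets turns $R$ into the functor $\mathsf{RCL}$ of [5].

> **Theorem.**
>
> **(a)** $R$ is a dual equivalence from **LKHaus** to **CLCA**.
>
> **(b)** The relation $\backsim$ is compatible with composition, and $\varphi\mapsto\varphi^\vee$ induces an isomorphism of categories $\mathbf{DBoo}/{\backsim}\to\mathbf{CLCA}$. Hence **LKHaus** is also dually equivalent to $\mathbf{DBoo}/{\backsim}$.

### Previous proofs

The compact case of (a) is de Vries duality [2]. The correspondence on objects is due to Roeper [8], with a shorter proof by Vakarelov, Dimov, Düntsch and Bennett [10]. I know of three proofs of (a), of which only the last also gives (b).

1. Dimov's original proof [3] starts from Roeper's theorem and constructs the dual maps on spaces of bounded clusters.
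2. Bezhanishvili, Morandi and Olberding [1] derive (a) from their duality for completely regular spaces. That duality rests on de Vries duality, Tarski duality and Stone–Čech compactifications.
3. Dimov, Ivanova-Dimova and Tholen prove both parts in [5, Theorems 3.18 and 4.7], after treating the compact case in [4]. They use a categorical extension theorem, a Stone-type duality for extremally disconnected spaces, absolutes, Rump's projectivity theorem [9], Alexandroff's theorem on irreducible maps, and clusters.

### What is new

The contribution is the proof, which uses none of the results just listed. Beyond the elementary facts above, it needs only Zorn's lemma and the ultrafilter theorem. There are two main simplifications.

- **One lemma handles both categories.** Lemma 1 characterizes (CLC3) and (CLC4) by a single inclusion. It replaces the construction of dual maps on clusters, the verification of the axioms for $\varphi^\vee$, and the calculations with $\diamond$.
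- **The crucial surjectivity in (b) becomes a maximality argument.** In [5], a Boolean representative of a **CLCA**-morphism $\alpha$ is found by lifting a continuous map to absolutes. We show that the representatives are exactly the Boolean homomorphisms $\varphi\ge\alpha$, and Lemma 2 produces one in a few lines.

Lemma 2 itself is the order dual of a special case of Monteiro's extension of Sikorski's theorem [7]. Proposition 4 is Roeper's theorem, and its proof uses a local version of de Vries's maximal round filters. Both are proved here in full.

The proof occupies Sections 2–5. The auxiliary comma category of [5] plays no role in it. Since that category appears in the statement of [5, Theorem 3.18], Section 6 recovers the assertion about it as well.

## 2. Meet maps lying over a function

Let $X,Y$ be locally compact Hausdorff, and let $f:X\to Y$ be any function. Say that a meet map $\alpha:R(Y)\to R(X)$ *lies over* $f$ if
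$$f^{-1}(U)\subseteq\alpha(U)\qquad\text{for all }U\in R(Y).$$
Since $\alpha(U)\cap\alpha(U^*)=\emptyset$, applying this to both $U$ and $U^*$ gives
$$f^{-1}(U)\subseteq\alpha(U)\subseteq X\setminus\alpha(U^*)\subseteq f^{-1}(\overline U).\tag{1}$$

**Lemma 1.** *Let $\alpha:R(Y)\to R(X)$ be a meet map.*

*(i) If $\alpha$ lies over $f$, then $f$ is continuous, $f$ is determined by $\alpha$, and $\alpha^\vee=Rf$.*

*(ii) The map $\alpha$ satisfies (CLC3) and (CLC4) iff it lies over some function. In that case it preserves $\ll$.*

*Proof.* (i) By (L), every $U\in R(Y)$ satisfies $U=\bigcup_{V\prec U}V=\bigcup_{V\prec U}\overline V$. So (1) gives
$$f^{-1}(U)=\bigcup_{V\prec U}\alpha(V).$$
The regular open sets form a base of $Y$ and separate its points, so $f$ is continuous and determined by $\alpha$. Taking the interior of the closure on both sides gives $Rf=\alpha^\vee$.

(ii) The closure of $\alpha(V^*)^*$ is $X\setminus\alpha(V^*)$, so (CLC3) says
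$$V\prec U\ \Longrightarrow\ X\setminus\alpha(V^*)\subseteq\alpha(U).\tag{2}$$

Suppose that $\alpha$ lies over $f$. If $V\ll U$, then (1) gives
$$\alpha(V)\subseteq X\setminus\alpha(V^*)\subseteq f^{-1}(\overline V)\subseteq f^{-1}(U)\subseteq\alpha(U).$$
This proves (2). It also proves $\alpha(V)\ll\alpha(U)$, because the second set is closed. If $W\in R(X)$ is bounded, then $f(\overline W)$ is compact and so lies in a bounded $U$. Then $W\subseteq f^{-1}(U)\subseteq\alpha(U)$, which is (CLC4).

Conversely, assume (2) and (CLC4), and fix $x\in X$. The family $\{V:x\in\alpha(V)\}$ is closed under binary intersections and omits $\emptyset$. It has a bounded member, by (CLC4) applied to a bounded neighbourhood of $x$. By compactness we can choose
$$f(x)\in\bigcap\{\overline V:x\in\alpha(V)\}.$$
If $f(x)\in U\in R(Y)$, take $V\prec U$ with $f(x)\in V$. Then $f(x)\notin\overline{V^*}$, so $x\notin\alpha(V^*)$, and (2) gives $x\in\alpha(U)$. Thus $\alpha$ lies over $f$. ∎

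## 3. Maximal meet maps are Boolean

**Lemma 2.** *Let $A,B$ be Boolean algebras with $B$ complete, and let $\alpha:A\to B$ be a meet map with $\alpha(1)=1$. Then there is a Boolean homomorphism $\varphi:A\to B$ with $\varphi\ge\alpha$ pointwise.*

*Proof.* Binary meets distribute over arbitrary joins in $B$, so the pointwise join of a nonempty chain of meet maps is a meet map. By Zorn's lemma there is a maximal meet map $\varphi\ge\alpha$. Fix $a\in A$ and put
$$\psi(b)=\varphi(b\vee a)\wedge\bigl(\varphi(b)\vee\varphi(a)^*\bigr).$$
As functions of $b$, both factors preserve binary meets and dominate $\varphi$. Also $\psi(0)=\varphi(a)\wedge\varphi(a)^*=0$. So $\psi=\varphi$ by maximality.

Taking $b=a^*$ and using $\varphi(1)=1$ gives $\varphi(a^*)\ge\varphi(a)^*$. The reverse inequality holds because $\varphi(a)\wedge\varphi(a^*)=0$. Thus $\varphi$ preserves complements as well as meets. ∎

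## 4. Every algebra comes from a space

**Lemma 3.** *Let $A$ be a complete Boolean algebra, and let $(O_a)_{a\in A}$ be an open base of a space $X$. Suppose that $O_{a\wedge b}=O_a\cap O_b$, and that $O_a=\emptyset$ iff $a=0$. Then $a\mapsto O_a$ is a Boolean isomorphism $A\to R(X)$.*

*Proof.* The set $O_b$ misses $O_a$ iff $b\le a^*$. Taking the union of these basic sets gives $X\setminus\overline{O_a}=O_{a^*}$. Hence $a\mapsto O_a$ is a Boolean homomorphism into $R(X)$, and its kernel is trivial.

Given $U\in R(X)$, let $a=\bigvee\{b:O_b\subseteq U\}$, so that $U\subseteq O_a$. If $O_c\subseteq U^*$, then all these $b$ lie below $c^*$, so $c\le a^*$. Hence $U^*\subseteq(O_a)^*$, and $U=O_a$. ∎

**Proposition 4.** *For every complete local contact algebra $A$ there are a locally compact Hausdorff space $X$ and a Boolean isomorphism $A\to R(X)$ that preserves and reflects $\ll$ and boundedness.*

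*Proof.* Let $X$ be the set of proper filters $x$ of $A$ such that:

- **(P1)** if $a\in x$, then $b\prec a$ for some $b\in x$;
- **(P2)** if $b\prec a$, then $b^*\in x$ or $a\in x$.

Give $X$ the topology with base $O_a=\{x:a\in x\}$.

*A supply of points.* Let $u$ be an ultrafilter containing a bounded element $d$. Then
$$x_u=\{a: b\prec a\text{ for some }b\in u\}$$
is a filter contained in $u$, and it satisfies (P1) by (BC1). For (P2), let $b\prec a$ and choose $c$ with $b\prec c\prec a$. If $c\in u$, then $a\in x_u$. Otherwise $c^*\wedge d\in u$ and $c^*\wedge d\prec b^*$, so $b^*\in x_u$. Thus $x_u\in X$.

*The Boolean isomorphism.* If $a\ne0$, choose a nonzero $b\prec a$ and an ultrafilter $u\ni b$. Then $x_u\in O_a$. So Lemma 3 applies: $a\mapsto O_a$ is a Boolean isomorphism $A\to R(X)$, and $\overline{O_b}=\{x:b^*\notin x\}$. Now (P1) and (P2) give
$$O_a=\bigcup_{b\prec a}O_b=\bigcup_{b\prec a}\overline{O_b}.\tag{3}$$

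*The space is Hausdorff.* Let $x\ne y$, say $a\in x\setminus y$. By (3), some $b$ has $x\in O_b$ and $y\notin\overline{O_b}$.

*If $a$ is bounded, then $\overline{O_a}$ is compact.* Let $\mathcal G$ be a cover of $\overline{O_a}$ by open subsets of $X$. The elements $b$ for which finitely many members of $\mathcal G$ cover $\overline{O_b}$ form an ideal $I$. Suppose $a\notin I$, and choose an ultrafilter $u\ni a$ disjoint from $I$. Since $x_u\subseteq u$, we have $a^*\notin x_u$. So $x_u$ lies in $\overline{O_a}$, and hence in some $G\in\mathcal G$. By (3), there is $b$ with $x_u\in O_b\subseteq\overline{O_b}\subseteq G$. Then $b\in u\cap I$, a contradiction.

In particular, $X=\bigcup_{b\prec1}O_b$ is locally compact.

*The remaining structure.* We have shown that $a\prec b$ implies $O_a\prec O_b$. Conversely, if $O_a\prec O_b$, then the compact set $\overline{O_a}$ is covered by the directed family $\{O_c:c\prec b\}$. So $a\le c\prec b$ for some $c$, and $a\prec b$. Since $\prec$ determines $\ll$ and boundedness, we are done. ∎

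## 5. Proof of the Theorem

The definitions of morphisms, of $(-)^\vee$ and of both compositions are invariant under isomorphisms as in Proposition 4. It therefore suffices to consider algebras of the form $R(X)$.

Let $\alpha$ lie over $f:X\to Y$, and let $\beta$ lie over $g:W\to X$. Then $\beta\circ\alpha$ lies over $f\circ g$, because
$$g^{-1}(f^{-1}(U))\subseteq g^{-1}(\alpha(U))\subseteq\beta(\alpha(U)).$$
So Lemma 1(i) gives
$$(\beta\circ\alpha)^\vee=R(f\circ g).\tag{4}$$

**(a)** For continuous $f$, the meet map $Rf$ lies over $f$. By Lemma 1, it is a **CLCA**-morphism and it determines $f$. Conversely, every **CLCA**-morphism $\alpha:R(Y)\to R(X)$ lies over a continuous $f$, and $\alpha=\alpha^\vee=Rf$. Thus $R$ is bijective on hom-sets.

Clearly $R(\mathrm{id})=\mathrm{id}$, and (4) gives $Rg\diamond Rf=R(f\circ g)$. Together with Proposition 4, this shows that **CLCA** is a category and that $R$ is a full, faithful and essentially surjective contravariant functor.

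**(b)** A Boolean homomorphism satisfies $\varphi(a^*)^*=\varphi(a)$, so every **DBoo**-morphism satisfies (CLC3). By Lemma 1(ii), the **DBoo**-morphisms $R(Y)\to R(X)$ are therefore exactly the Boolean homomorphisms that lie over some function.

If $\varphi$ lies over $f$, then $\varphi^\vee=Rf$ is a **CLCA**-morphism. If also $\psi$ lies over $g$, then (4) gives
$$(\psi\circ\varphi)^\vee=R(f\circ g)=\psi^\vee\diamond\varphi^\vee.$$
Also $\mathrm{id}^\vee=\mathrm{id}$. So $\varphi\mapsto\varphi^\vee$ is a functor $\mathbf{DBoo}\to\mathbf{CLCA}$ that is the identity on objects. By definition, $\backsim$ is its kernel congruence.

It remains to show that this functor is full. Given a **CLCA**-morphism $Rf$, Lemma 2 provides a Boolean homomorphism $\varphi\ge Rf$. Any such $\varphi$ lies over $f$, so it is a **DBoo**-morphism with $\varphi^\vee=Rf$. ∎

Every monotone map satisfies $\varphi\ge\varphi^\vee$, so the last paragraph also identifies the equivalence classes.

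**Corollary 5.** *The $\backsim$-class corresponding to a **CLCA**-morphism $\alpha:A\to B$ is the set of all Boolean homomorphisms $\varphi:A\to B$ with $\varphi\ge\alpha$.*

## 6. Complement: the comma category

This section is not needed for the Theorem. It uses two more textbook facts. Stone spaces are compact, and a continuous map between locally compact Hausdorff spaces is *perfect* (closed, with compact fibres) iff preimages of compact sets are compact [6, §3.7]. A continuous surjection is *irreducible* if no proper closed subset of its domain maps onto its codomain.

The category $\mathsf C=\mathsf C(\mathcal A,\mathcal P,\mathcal X)$ of [5] is as follows.

- An object $(A,Z,p)$ consists of a complete Boolean algebra $A$, a dense open subset $Z$ of its Stone space, and a perfect irreducible map $p:Z\to Y$ onto a locally compact Hausdorff space.
- A morphism $(A,Z,p)\to(A',Z',p')$ is a pair $(\varphi,f)$, with $\varphi:A\to A'$ Boolean and $f:Y'\to Y$ continuous, such that $\varphi^{-1}(u)\in Z$ and $p(\varphi^{-1}(u))=f(p'(u))$ for all $u\in Z'$.

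For parallel morphisms, put $(\varphi,f)\sim(\psi,g)$ iff $f=g$. Write $Z_a=\{u\in Z:a\in u\}$. Let $\Phi(A,Z,p)$ be the algebra $A$, where $a\frown b$ iff $p(Z_a)\cap p(Z_b)\ne\emptyset$, and $a$ is bounded iff $Z_a$ is compact. Let $\Phi(\varphi,f)=\varphi$. This is the functor called $U$ in [5].

**Proposition 6.** *$\Phi$ is an equivalence $\mathsf C\to\mathbf{DBoo}$, and it induces an equivalence $\mathsf C/{\sim}\to\mathbf{DBoo}/{\backsim}$.*

*Proof.* For an ultrafilter $u$ of $R(Y)$, write $u\to y$ if $u$ contains every regular open neighbourhood of $y$.

*Objects.* Given $(A,Z,p)$, consider the open sets
$$O_a=Y\setminus p(Z_{a^*})=\{y:p^{-1}(y)\subseteq Z_a\}.$$
Clearly $O_{a\wedge b}=O_a\cap O_b$ and $O_0=\emptyset$. Density and irreducibility give $O_a\ne\emptyset$ for $a\ne0$. If $G$ is open and $y\in G$, compactness of the fibre gives $a$ with $p^{-1}(y)\subseteq Z_a\subseteq p^{-1}(G)$. Then $y\in O_a\subseteq G$.

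By Lemma 3 we may identify $A$ with $R(Y)$, and then $p(Z_U)=\overline U$. As $p$ is perfect, $Z_U$ is compact iff $\overline U$ is. Hence $\Phi(A,Z,p)$ is the local contact algebra $R(Y)$. Moreover,
$$u\in p^{-1}(y)\iff u\to y.\tag{5}$$
The forward implication follows from the definition of $O_a$. Conversely, if $u\to y$, then $y\in\overline U=p(Z_U)$ for all $U\in u$. So the sets $Z_U\cap p^{-1}(y)$, for $U\in u$, form a downward directed family of nonempty closed subsets of a compact fibre. They have a common point, which can only be $u$.

*Morphisms.* By (5), $(\varphi,f)$ is a morphism iff, whenever $f(x)\in U$, the element $\varphi(U)$ belongs to every ultrafilter $u\to x$. A filter is the intersection of the ultrafilters containing it, so this last condition says $x\in\varphi(U)$. Thus $(\varphi,f)$ is a morphism iff the Boolean homomorphism $\varphi$ lies over $f$. By Lemma 1 and Section 5, $\Phi$ is a full and faithful functor, under which $\sim$ corresponds exactly to $\backsim$.

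*Essential surjectivity.* By Proposition 4 it suffices to realize each $R(Y)$. Let $Z$ consist of its ultrafilters that contain a bounded element. This set is open, and it is dense by (BC3).

For $u\in Z$, compactness gives a point $p(u)\in\bigcap_{U\in u}\overline U$. If $p(u)\in V$, then $V^*\notin u$, so $V\in u$. Thus $u\to p(u)$, and this limit is unique because $Y$ is Hausdorff. If $y\in\overline U$, then $U$ and the regular open neighbourhoods of $y$ lie in a common ultrafilter, which belongs to $Z$. Therefore $p(Z_U)=\overline U$.

It follows that $p$ is onto and, by (L), continuous. A proper closed subset of $Z$ lies in some $Z_{V^*}$ with $V\ne\emptyset$, and its image misses $V$. So $p$ is irreducible. A compact $K\subseteq Y$ lies in a bounded $V$, and $p^{-1}(K)$ is closed in $Z_V$. The latter is clopen in the Stone space, hence compact. So $p$ is perfect, and $\Phi(R(Y),Z,p)=R(Y)$. ∎

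Under the identifications in this proof, the composite $\mathsf C/{\sim}\to\mathbf{DBoo}/{\backsim}\to\mathbf{CLCA}$ sends the class of $(\varphi,f)$ to $Rf$. So the chain of equivalences in [5] composes to Dimov's duality, as stated in [5, Corollary 4.8].
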